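\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\noindent{\it Proof:}\ }
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{1_{X_0}}
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\title{Sharp resolvent bounds and resonances near thresholds on waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf AMS Classification numbers:} 35P25, 47A10, 58J50, 81U24.

{\bf Keywords:} Resonances, Waveguide, Threshold, Quasimode.

\begin{abstract}
We bound the cut-off resolvent of a waveguide in terms of the nearby resonances, thresholds included. Suppose no resonance lies within distance $\delta\le\sqrt E$ of the energy $E$. On a planar waveguide the norm is then $O(E^{1/2}/\delta)$ if no threshold lies within that distance, and $O(E/\delta)$ if one does. We prove such bounds in every dimension, and show that they are attained in a class of compactly supported perturbations of the Laplacian. On a planar waveguide, every quasimode is shown to produce resonances, with multiplicity, wherever its energies lie relative to the thresholds. The sharp upper bound on the number of resonances is extended to all parabolic neighbourhoods of the physical sheet.
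\end{abstract}

\section{Introduction}

Long-lived waves can be detected by the size of the cut-off resolvent on the real axis, or by resonances close to that axis. In Euclidean scattering the two were linked by Stefanov--Vodev \cite{StV}, Tang--Zworski \cite{TZ} and Stefanov \cite{St,St2}, who showed that quasimodes force resonances. On a waveguide the link is harder to make, because the continued resolvent has a branch point at every threshold.

Edward \cite{E} treated compact perturbations of a planar strip. He considered an interval near $E$, of length comparable to $E^{-q}$, which keeps a fixed distance from the thresholds and a distance of order $E^{-p}$ from the resonances. For $p\ge3$ and $q<p/2$ he bounded the resolvent there by $CE^{2p}$. He deduced that quasimodes whose energies stay away from the thresholds produce resonances. He also bounded the number of resonances with $|k|<r$, in a parabolic neighbourhood of the physical sheet, by $Cr^{3+\epsilon}$.

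Christiansen \cite{C} obtained the sharp count $O(r)$ in a parabolic neighbourhood of limited width, and its analogue in higher dimensions. The corresponding bound for embedded eigenvalues is due to Christiansen--Zworski \cite{CZ} and Parnovski \cite{P}. Christiansen--Datchev \cite{CD,CD2} proved resolvent bounds under geometric hypotheses and derived resonance free regions from them. We know of no later improvement of Edward's resolvent bound or of his result on quasimodes.

Let $X=X_0\cup([0,\infty)_x\times Y)$ be a smooth Riemannian manifold of dimension $n\ge2$, with smooth or empty boundary. Here $X_0$ and $Y$ are compact, nothing is assumed connected, and the metric is a product on $[-1,\infty)\times Y$. Planar waveguides with straight ends have $n=2$. Let $P=\Delta+Q$, where $\Delta\ge0$ is the Dirichlet or Neumann Laplacian and $Q=\one Q\one$ is bounded and self-adjoint. The case $Q=0$ is the main one.

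The thresholds $t_1\le t_2\le\cdots$ are the eigenvalues of $\Delta_Y$. Put $w_j=-\sqrt{t_j-k}$, with $\re w_j<0$ on the physical sheet. The operator
$$R(k)=\one(P-k)^{-1}\one$$
continues meromorphically to the Riemann surface $S$ of the functions $w_j$ \cite{Mel,C}. Since $X_0$ may be enlarged, this covers all compactly supported cut-offs. We write $\dist$ for the path metric on $S$ lifted from $\mathbb C$, and identify a real number $E$ with the point $E+i0$ of $S$.

The {\em resonances} are the poles of $R$, including those at branch points. The {\em resonant states} of a pole are the span of the ranges of its singular Laurent coefficients, and its {\em multiplicity} is the dimension of that span. At a branch point we use the coordinate $z=\sqrt{k-t}$ and leave out the coefficient of $z^{-1}$. Thus a simple pole at a threshold is a resonance of multiplicity zero. Throughout,
$$N=E^{(n-1)/2}.$$

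\begin{thm}\label{T1}
There is a constant $C$, depending only on $P$ and $X_0$, such that the following hold for $E\ge1$ and $0<\delta\le\sqrt E$.

{\bf A:} If $(E-\delta,E+\delta)$ contains no threshold, then
\begin{equation}\label{A}
\|R(E)\|\le C\Big(\frac N\delta+\sum_{\dist(k_j,E)<\delta}\frac1{|k_j-E|}\Big),
\end{equation}
where $k_j$ are the resonances, repeated according to multiplicity.

{\bf B:} Suppose that $(E-\delta,E+\delta)$ contains exactly one threshold $t$, of multiplicity $\mu$, and that no resonance is within distance $\delta$ of $E$. Then, with $L=N\log(e+\mu)$,
\begin{equation}\label{B}
\|R(E)\|\le\frac C\delta\min\Big\{L^2,\ L\sqrt{\frac{\delta}{|E-t|}}\Big\}.
\end{equation}
\end{thm}

For $n=2$ the multiplicities $\mu$ are bounded, so $L$ is comparable to $\sqrt E$. Under Edward's hypotheses, part A replaces $E^{2p}$ by $E^{p+1/2}$. It needs only a resonance free disc, and the disc may be arbitrarily small. Part B gives $E^{p+1}$ at the thresholds, which were previously excluded. Simple poles at thresholds must be ruled out in part B, as the straight strip shows. Both parts are attained.

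\begin{thm}\label{T2}
For each $n\ge2$ there are $X$ and $Q$ as above, thresholds $T_l\to\infty$ of multiplicity two, and $\delta_l>0$, with the following properties. No resonance and no other threshold is within distance $\delta_l/2$ of $T_l$. For each $E=T_l+\theta$ with $0\le\theta\le\delta_l$, there is a unit vector $u$ supported in $X_0$ with
$$\|(P-E)u\|\le C\big(N^{-1}\sqrt{\delta_l\theta}+N^{-2}\delta_l\big).$$
\end{thm}

Since $u=R(E)(P-E)u$, this gives the reverse of (\ref{B}), up to a constant, for $\delta=\delta_l/4$ and $\theta\le\delta_l/8$. It gives the reverse of (\ref{A}) for $\theta=\delta=\delta_l/4$.

The next result allows several thresholds to be close to the quasimode energies.

\begin{thm}\label{T3}
There is a constant $C_1$ with the following property. Let $u_1,\dots,u_q$ lie in the domain of $P$ and be supported in $X_0$. Suppose that $\|(P-E_j)u_j\|\le\epsilon$, where $\epsilon>0$ and $1\le E_j\le E$, and that their Gram matrix differs from the identity by at most $1/(C_1q^2)$ in each entry. Suppose also that each interval $(E_j-\delta,E_j+\delta)$ contains at most $m$ distinct thresholds, and that
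$$C_1q^{3/2}(4N)^{8m+4}\epsilon\le\delta\le1.$$
Then there are resonances $k_1,\dots,k_q$ with $\dist(k_j,E_j)<\delta$, none repeated more often than its multiplicity.
\end{thm}

\begin{cor}\label{C1}
Let $n=2$. More generally, suppose there are $m$ and $K_0$ such that $(E-E^{-K_0},E+E^{-K_0})$ contains at most $m$ distinct thresholds for all large $E$. Let $u_j$ be unit vectors supported in $X_0$, with $E_j\to\infty$ and $\|(P-E_j)u_j\|=O(E_j^{-\infty})$. Then, for large $j$, there are resonances $k_j$ of positive multiplicity with
$$\dist(k_j,E_j)=O(E_j^{-\infty}).$$
If also $\langle u_i,u_j\rangle=O(\min(E_i,E_j)^{-\infty})$ for $i\ne j$, they can be chosen with none repeated more often than its multiplicity.
\end{cor}

This removes the hypothesis on thresholds from \cite[Corollary 1]{E}. For the strip, a resonance of positive multiplicity at a threshold bordering the physical sheet is an $L^2$ eigenvalue \cite[Prop.~6.28]{Mel}. So the conclusion also holds with the narrower definition of resonance used in \cite{E}.

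The same estimates remove the restriction on the width of the neighbourhood in \cite[Theorem 1.1]{C}, under the spacing hypothesis used there. The strip satisfies this hypothesis.

\begin{thm}\label{T4}
Suppose that consecutive distinct thresholds $t<t'$ satisfy $t'-t\ge\alpha\sqrt{t'}$ for some $\alpha>0$. For every $\Lambda\ge1$ and $E\ge1$, at most $C_\Lambda N$ resonances are within distance $\Lambda\sqrt E$ of $E$. Hence, for $r\ge1$,
$$\#\{k_j:\ \dist(k_j,\mbox{\rm physical sheet})<\Lambda(1+\sqrt{|k_j|}),\ |k_j|<r\}\le C_\Lambda r^{n/2}.$$
\end{thm}

We outline the proofs. Eliminating the $O(N)$ channels that are open near $E$ leads to a determinant of size $O(N)$; finite scattering matrices play a similar role in \cite{C}. We treat $k$ and the $w_j$ as independent variables. The determinant has no zeros when they all lie in the upper half-plane, and the Schwarz--Pick lemma controls it there. Elsewhere we compare with the point obtained by reflecting each variable into the upper half-plane. This uses the contractivity of the characteristic function of a dissipative operator, a classical idea \cite{NF}. The resulting bounds do not deteriorate as $\delta\to0$, which is why the maximum principle loses less here than in \cite{TZ,E}. Part A is an analogue of the bound of Davies--Simon \cite{DS} for $N\times N$ contractions.

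For Theorem \ref{T3} we choose a combination of quasimodes orthogonal to the resonant states, following the idea of \cite{St,St2}. We then pass to the right of the whole cluster of thresholds. On the sheet so reached the resolvent has nonnegative imaginary part along the real axis, and this contradicts Cauchy's theorem.

Three questions are left open. The example in Theorem \ref{T2} has a nonlocal $Q$, and we do not know whether the factor $E^{1/2}$ in (\ref{A}) is optimal for planar domains with $Q=0$. The straight strip, midway between thresholds, shows that at least $E^{1/4}$ is needed. For $n\ge3$ we do not know whether the factor $\log(e+\mu)$, or the hypothesis of Corollary \ref{C1}, can be dropped.

\section{Preliminaries}

Fix $E\ge1$ and an interval $(c-\sigma,c+\sigma)$ contained in $[E-\sqrt E,E+\sqrt E]$. In the proof of Theorem \ref{T4} we allow a fixed multiple of $\sqrt E$ here. Constants $C$ do not depend on $E$, $c$ or $\sigma$.

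Let $\phi_j$ be orthonormal eigenfunctions of $\Delta_Y$, and write $\hat u_j(x)=\langle u(x,\cdot),\phi_j\rangle$. Put
$$\mathcal J=\{j:\ t_j<c+\sigma\},\qquad J=\#\mathcal J.$$
Weyl's law on $Y$ gives $J\le CN$.

Let $\mathcal H$ consist of the $u\in L^2(X)$ with $\hat u_j(x)=0$ for $x>0$ and $j\in\mathcal J$. Let $\mathcal V\subset\mathcal H$ consist of the functions that are $H^1$ on $X_0$ and on the end, satisfy the Dirichlet condition on $\partial X$ if it is imposed, and have $\hat u_j$ continuous at $x=0$ for $j\notin\mathcal J$. Let $H$ be the self-adjoint operator on $\mathcal H$ given by the form $\|\nabla u\|^2+\langle Qu,u\rangle$ on $\mathcal V$. Set $\Gamma u=(\hat u_j(0^-))_{j\in\mathcal J}$. For any diagonal matrix $W=\operatorname{diag}(w_j)_{j\in\mathcal J}$ define
$$A(k,W)=H-k-\Gamma^*W\Gamma:\ \mathcal V\to\mathcal V^*.$$

Let $S'$ be the component of the part of $S$ over $\{|k-c|<\sigma\}$ that contains the physical upper half-disc. Write $W(k)$ for the value of $W$ at a point $k$ of $S'$. Then
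\begin{equation}\label{red}
R(k)=\one A(k,W(k))^{-1}\one,\qquad k\in S'.
\end{equation}
Indeed, let $k$ be physical and let $u=(P-k)^{-1}g$ with $g$ supported in $X_0$. Then $\hat u_j(x)=\hat u_j(0)e^{w_jx}$ for $x>0$, and integration by parts in the channels $j\in\mathcal J$ gives (\ref{red}). The identity extends to $S'$ by continuation.

\begin{lemma}\label{L1}
The spectrum of $H$ below $c+\sigma$ is discrete, and at most $CN$ eigenvalues lie in $(c-\sigma,c+\sigma)$.
\end{lemma}
\Pf
Let $\nu_-(s)$ and $\nu_+(s)$ count the eigenvalues $\le s$ of the Laplacian on $X_0$, with the Dirichlet and the Neumann condition respectively on $\{x=0\}$. The channels $j\notin\mathcal J$ have energy at least $c+\sigma$ on the end. So, for $s<c+\sigma$, the min-max principle places the counting function of $H$ between $\nu_-(s-\|Q\|)$ and $\nu_+(s+\|Q\|)$.

The sum $\nu_-+\nu_+$ is the counting function of the double of $X_0$ across $\{x=0\}$, which is a smooth compact manifold. It therefore equals $c_0s^{n/2}+O(s^{(n-1)/2})$ \cite[Theorem 1.2.1]{SV}. Hence $\nu_-$ increases by at most $CN$ on $[E-C\sqrt E,E+C\sqrt E]$. It remains to prove, for some constant $C_0$, that
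\begin{equation}\label{ims}
\nu_+(s)\le\nu_-(s+C_0)+\#\{j:t_j\le s+C_0\}.
\end{equation}

Choose smooth functions $a(x),b(x)$ on $[-1,0]$ with $a^2+b^2=1$, $a=1$ near $-1$, and $a(0)=0$. Put $C_0=\max(a'^2+b'^2)$. Let $u\ne0$ satisfy $\|\nabla u\|^2\le s\|u\|^2$ on $X_0$, and $\hat u_j(0)=0$ whenever $t_j\le s+C_0$. On $[-1,0]\times Y$ let $u'$ be the part of $u$ with $t_j>s+C_0$. Replace $u'$ by $au'$, and call the result $\tilde u$. It vanishes at $x=0$, and
$$\|\tilde u\|^2+\|bu'\|^2=\|u\|^2,\qquad \|\nabla\tilde u\|^2+\|\nabla(bu')\|^2\le(s+C_0)\|u\|^2 .$$
We have $\|\nabla(bu')\|^2>(s+C_0)\|bu'\|^2$ unless $bu'=0$. So $\tilde u\ne0$ and $\|\nabla\tilde u\|^2\le(s+C_0)\|\tilde u\|^2$. The min-max principle gives (\ref{ims}). \done

Let $e_i$ be the eigenvalues of $H$ in $(c-\sigma,c+\sigma)$. Put $M(k)=\Gamma(H-k)^{-1}\Gamma^*$ and
$$F(k,W)=\det(I-WM(k))\prod_i(e_i-k),\qquad f(k)=F(k,W(k)).$$

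\begin{lemma}\label{L2}
The function $f$ is holomorphic on $S'$, and its zeros are exactly the resonances in $S'$. The order of a zero is at least the multiplicity of the resonance, with equality away from branch points.
\end{lemma}
\Pf
Let $H'$ be obtained from $H$ by moving the eigenvalues $e_i$ to $c+2\sigma$. For $|k-c|<\sigma$, the operator $A(k,W)(H'-k)^{-1}$ is the identity plus a holomorphic operator of finite rank. Its determinant is $F(k,W)$ divided by a power of $c+2\sigma-k$. So $f$ is holomorphic, and vanishes exactly where $A=A(k,W(k))$ is not invertible.

Take a local coordinate $z$ centred at a zero $k_0$. The Gohberg--Sigal factorisation \cite{GS} gives
$$A(z)^{-1}=\sum_iz^{-p_i}\langle\,\cdot\,,v_i'(\bar z)\rangle v_i(z)+\mbox{holomorphic}.$$
Here $\sum p_i$ is the order of the zero, and $v_i,v_i'$ are holomorphic, with $A(z)v_i(z)=O(z^{p_i})$ and $A(\bar z)^*v'_i(z)=O(z^{p_i})$. The vectors $v_i(0)$ and $v_i'(0)$ are bases of $\ker A(0)$ and $\ker A(0)^*$.

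An element of either kernel that vanishes on $X_0$ is zero, since on the end its components are exponentials vanishing at $x=0$. Thus both bases remain independent on $X_0$, and $R$ has a pole at $k_0$. The resonant states are spanned by combinations of the Taylor coefficients $\one v_{i,l}$ with $l<p_i$. So the multiplicity is at most $\sum p_i$.

Away from branch points take $z=k-k_0$. Then $(P-k_0)v_{i,l}=v_{i,l-1}$ in the interior of $X_0$, with $v_{i,-1}=0$. These Jordan chains begin with independent vectors, so all the $\one v_{i,l}$ are independent. The same holds for the $\one v'_{i,l}$. Hence the residue of $R$ has rank $\sum p_i$. \done

\section{Estimates on the determinant}

Let $\rho$ be the distance on the upper half-plane $\mathbb C_+$ given by the metric $|dz|/\im z$, so that
$$\cosh\rho(a,b)=1+\frac{|a-b|^2}{2\im a\,\im b}.$$

\begin{lemma}\label{L3}
If $k,k'$ and all $w_j,w_j'$ lie in $\mathbb C_+$, then $F(k,W)\neq0$ and
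$$\Big|\log\frac{|F(k,W)|}{|F(k',W')|}\Big|\le CN\rho(k,k')+\sum_{j\in\mathcal J}\rho(w_j,w_j').$$
\end{lemma}
\Pf
Suppose that $g$ is holomorphic on $\mathbb C_+$ and $0<\im g<\pi a$. The Schwarz--Pick lemma for $e^{g/a}$ gives $|g(z)-g(z')|\le a\rho(z,z')$.

We have $I-WM=-W(M-W^{-1})$, and the matrix $M-W^{-1}$ has positive definite imaginary part. So $F\ne0$. The preceding bound applies to $\operatorname{tr}\log(M(k)-W^{-1})$ with $a=J$, and to each $\log(k-e_i)$ with $a=1$. With Lemma \ref{L1}, this handles the variable $k$.

As a function of a single $w_j$, $F$ is affine and has no zero in $\mathbb C_+$. It is therefore constant, or a multiple of $w_j-\omega$ with $\im\omega\le0$. Apply the bound to $\log(w_j-\omega)$. \done

For $z\in\mathbb C$ write $z^+=\re z+i|\im z|$, and put $W^+=\operatorname{diag}(w_j^+)$.

\begin{lemma}\label{L4}
If $k$ and all $w_j$ are non-real, then $|F(k,W)|\le|F(k^+,W^+)|$ and
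$$\|A(k,W)^{-1}\|_{\mathcal H\to\mathcal H}\le\frac{3}{2|\im k|}\,\frac{|F(k^+,W^+)|}{|F(k,W)|}.$$
\end{lemma}
\Pf
Taking adjoints, we may assume $\im k>0$. Put $A_+=A(k,W^+)$ and $B=\operatorname{diag}\big(\max(-\im w_j,0)^{1/2}\big)\Gamma$. Then $A(k,W)=A_++2iB^*B$, and
\begin{equation}\label{diss}
-\im\langle A_+v,v\rangle\ge\im k\,\|v\|^2+\|Bv\|^2 .
\end{equation}
It follows that $\|A_+^{-1}\|\le1/\im k$ and $\|BA_+^{-1}\|\le1/(2\sqrt{\im k})$.

The matrix $\Sigma=I+2iBA_+^{-1}B^*$ has determinant $F(k,W)/F(k,W^+)$. For $a\in\mathbb C^J$ and $v=A_+^{-1}B^*a$, inequality (\ref{diss}) gives
$$\|\Sigma a\|^2=\|a\|^2+4\|Bv\|^2+4\im\langle A_+v,v\rangle\le\|a\|^2-4\im k\,\|v\|^2 .$$
So $\Sigma$ is a contraction, and $\|A_+^{-1}B^*\|\le1/(2\sqrt{\im k})$. In particular $|\det\Sigma|\le1$ and $\|\Sigma^{-1}\|\le1/|\det\Sigma|$. Now use
$$A(k,W)^{-1}=A_+^{-1}-2iA_+^{-1}B^*\Sigma^{-1}BA_+^{-1}.$$
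\done

Call the channel $j$ {\em low} if $t_j\le c-\sigma$. For such a channel,
$$w_j(k)=i\sqrt{c-t_j}\,\Big(1+\frac{k-c}{c-t_j}\Big)^{1/2}\in\mathbb C_+$$
on all of $S'$. Consequently
\begin{equation}\label{low}
\rho(w_j(k),w_j(k'))\le C|k-k'|/\sigma\quad\mbox{if }|k-c|,|k'-c|\le0.9\sigma .
\end{equation}

\begin{prop}\label{P1}
Let $0<s\le0.9\sigma$, and suppose that no threshold satisfies $2s<|t_j-c|<\sigma$. Let $k_*$ be the physical point $c+is/2$. Put
$$\varphi(k)=\log|f(k)/f(k_*)|,\qquad \ell(k)=1+\log(s/|\im k|).$$
Then, at all points of $S'$ with $|k-c|\le s$ and $\im k\ne0$,
$$\varphi\le CN\ell,\qquad\log(s\|R\|)\le CN\ell-\varphi .$$
\end{prop}
\Pf
If $j\in\mathcal J$ is not low, then $|w_j|^2=|t_j-k|\le3s$. Since $2|\re w_j||\im w_j|=|\im k|$, we get $|\im w_j|\ge|\im k|/(4\sqrt s)$. Hence $\rho(w_j(k)^+,w_j(k_*))\le C\ell$. By (\ref{low}) this also holds for low channels, and $\rho(k^+,k_*)\le C\ell$. Lemma \ref{L3} gives $|F(k^+,W(k)^+)|\le e^{CN\ell}|f(k_*)|$. Apply Lemma \ref{L4}. \done

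We shall use Proposition \ref{P1} on domains that, after rescaling, are fixed, connected and contain $k_*$. On such a domain $\varphi$ is subharmonic, $\varphi(k_*)=0$, and $\ell$ is a fixed locally integrable function. The mean value inequality, and the $L^1_{\rm loc}$ compactness of subharmonic functions \cite[Theorem 4.1.9]{H} applied to $\varphi/N$, then give
\begin{equation}\label{sub}
\varphi\le CN,\qquad\int|\varphi|\le CN\qquad\mbox{on each fixed compact subset.}
\end{equation}

\section{Resolvent estimate and bounds on the resonances}

\noindent{\it Proof of Theorem \ref{T1}, part A:}
Take $c=E$, $\sigma=\delta$ and $s=0.9\delta$. Then $S'$ is a disc and all channels in $\mathcal J$ are low. By (\ref{sub}), $\varphi\le CN$ for $|k-E|\le0.8\delta$. Jensen's formula and the Borel--Carath\'eodory inequality give
$$\Big|\frac{f'(k)}{f(k)}-\sum_{|k_j-E|<0.7\delta}\frac1{k-k_j}\Big|\le\frac{CN}\delta,\qquad|k-E|\le\delta/2 .$$
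By Lemma \ref{L2}, the sum is over resonances, counted with multiplicity.

Let $\beta$ be the bracket in (\ref{A}), which we may assume finite, and put $h=1/(2\beta)$. Then $h\le\delta/(2N)$ and $h\le|k_j-E|/2$. So $|f'/f|\le C\beta$ on $\{|k-E|\le h\}$, and $|f(k^+)|\le C|f(k)|$ there. By Lemma \ref{L3} and (\ref{low}), also $|F(k^+,W(k)^+)|\le C|f(k^+)|$. Lemma \ref{L4} now gives
$$\|R(k)\|\le C/|\im k|,\qquad|k-E|\le h.$$
Averaging the subharmonic function $\log\|R\|$ over $|k-E|=h$ yields $\|R(E)\|\le C/h$. \done

\noindent{\it Proof of Theorem \ref{T1}, part B:}
If $|E-t|\ge\delta/1000$, apply part A with $\delta/1000$ in place of $\delta$. Otherwise take $c=t$ and $\sigma=\delta/2$. Then $S'$ is parametrised by
$$k=t+\sigma\zeta^2,\qquad\zeta=\xi+i\eta,\quad|\zeta|<1,$$
with $w_j=i\sqrt\sigma\,\zeta$ in the $\mu$ channels with $t_j=t$. The other channels in $\mathcal J$ are low. The first quadrant is physical. The point $E$ corresponds to a point $\zeta_0$ of its boundary, with $|\zeta_0|^2=2|E-t|/\delta<1/400$.

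The function $f$ has no zeros on $S'$. By (\ref{sub}) with $s=0.9\sigma$, and Harnack's inequality, $|\nabla_\zeta\log|f||\le CN$ for $|\zeta|\le0.8$.

Put $U=\log(\sigma\|R\|)$ and $\zeta'=|\xi|+i|\eta|$, so that $k(\zeta')=k(\zeta)^+$. We compare $W(\zeta)^+$ with $W(\zeta')$. In the low channels the distance is at most $C|\zeta-\zeta'|$, by (\ref{low}). In the channels with $t_j=t$, the two values agree if $\eta>0$. If $\eta<0$ their distance is at most $2\log(2|\zeta|/|\xi|)$. Lemmas \ref{L3} and \ref{L4} therefore give, for $|\zeta|\le0.8$,
\begin{equation}\label{key}
U\le\log\frac1{|\xi\eta|}+CN|\zeta-\zeta'|+1_{\{\eta<0\}}\,2\mu\log\frac{2|\zeta|}{|\xi|}.
\end{equation}
In particular,
\begin{equation}\label{up}
U\le\log\frac1{|\xi|\eta}+CN\max(-\xi,0)\qquad\mbox{for }\eta>0.
\end{equation}
Since $U$ is subharmonic, averaging (\ref{key}) over discs of radius $r\le1/5$ gives
\begin{equation}\label{all}
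U\le2\log(1/r)+C(Nr+\mu)\qquad\mbox{for }|\zeta|\le2r .
\end{equation}

Put $h=1/(100L)$. The estimate (\ref{B}) follows from
\begin{equation}\label{goal}
U(\zeta_0)\le C+\log\frac1{h(|\zeta_0|+h)}.
\end{equation}
If $\zeta_0=i\eta_0$ with $\eta_0\ge h/2$, we obtain (\ref{goal}) by averaging (\ref{up}) over the disc of radius $h/4$ about $\zeta_0$.

In the remaining cases $\zeta_0=\xi_0+i\eta_0$ has $\xi_0\ge0$ and $0\le\eta_0<h/2$. Choose
$$r=\min\{1/5,\ 4|\zeta_0|+\mu/N\}.$$
Then $|\zeta_0|\le r/4$ and $h\le r/4$. Also $\mu\le CNr$, because $\mu\le J\le CN$. Consider the subharmonic function $V=U+\log(h|\zeta-ih|)$ on the half-disc $\{|\zeta-ih|<r,\ \eta<h\}$.

On the semicircle, $V\le CNr$ by (\ref{all}). The harmonic measure of the semicircle at $\zeta_0$ is at most $Ch/r$. On the diameter, $V\le CN\max(-\xi,0)$ by (\ref{up}). There the harmonic measure is dominated by the Poisson kernel of $\{\eta<h\}$. Hence
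$$V(\zeta_0)\le CNh+CNh\int_0^r\frac{y\,dy}{(y+\xi_0+h)^2}\le CNh\log\Big(e+\frac r{\xi_0+h}\Big).$$
Now $r/(\xi_0+h)\le C+100\mu\log(e+\mu)$ and $Nh=1/(100\log(e+\mu))$. So $V(\zeta_0)\le C$. As $|\zeta_0-ih|\ge(|\zeta_0|+h)/3$, this proves (\ref{goal}). \done

\noindent{\it Proof of Theorem \ref{T3}:}
Every subfamily of the $u_j$ satisfies the same hypotheses. By Hall's marriage theorem, it suffices to show that the resonances within distance $\delta$ of $\{E_1,\dots,E_q\}$ have total multiplicity at least $q$.

Suppose not. Then some
$$u=\sum a_ju_j,\qquad\sum|a_j|^2=1,$$
is orthogonal to all their resonant states. We have $\|u\|\le2$. The functions
$$g(k)=\langle R(k)u,u\rangle,\qquad g_j(k)=\langle R(k)(P-E_j)u_j,u\rangle$$
are holomorphic within distance $\delta$ of the $E_j$, apart from simple poles at branch points. By continuation from the physical sheet,
\begin{equation}\label{gid}
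g(k)=\sum_ja_j\frac{\langle u_j,u\rangle-g_j(k)}{E_j-k}.
\end{equation}

Choose $i$ with $|a_i|^2\ge1/q$, and put $c=E_i$ and $K=(4N)^8$. For at least one of the values $\sigma=\delta K^{-l}/10$, $0\le l\le m$, no threshold satisfies $\sigma/K<|t_j-c|<\sigma$. We use Sections 2 and 3 with these $c$ and $\sigma$, at the energy $E_i\le E$.

\medskip
{\em Step 1: a bound on $g_j$.}
Map the annulus $K^{-1/2}<|\zeta|<1$ into $S'$ by
$$k=c+\sigma\zeta^2,\qquad w_j=i\sqrt\sigma\,\zeta\Big(1-\frac{t_j-c}{\sigma\zeta^2}\Big)^{1/2}\quad\mbox{when }|t_j-c|\le\sigma/K.$$
The first quadrant is physical. The image contains no branch point, and lies within distance $(1+2\pi)\sigma<\delta$ of $c$. So
$$v=\log\frac{|k-c|\,|g_j|}{2\epsilon}$$
is subharmonic on the annulus. By the spectral theorem, $v\le0$ on the ray $\arg\zeta=\pi/4$.

Let $b$ be $4K^{-1/2}$ or $1/4$. Proposition \ref{P1} with $s=4\sigma b^2$ gives $v\le CN\ell-\varphi$ on $b/2<|\zeta|<2b$. By (\ref{sub}) and the mean value inequality, $v\le CN$ on $|\zeta|=b$.

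Cut the region between these two circles along the ray. In the variable $\log\zeta$ it is a rectangle of height $2\pi$, and $v\le0$ on its horizontal sides. At distance $d$ from a vertical side, the harmonic measure of that side is at most $Ce^{-d/2}$. So
$$v\le CNK^{-1/8}\le C\qquad\mbox{for }K^{-1/4}\le|\zeta|\le\sqrt2K^{-1/4}.$$
Put $r_0=\sigma K^{-1/2}$. We have shown that, on the image of the annulus,
\begin{equation}\label{gj}
|g_j|\le C\epsilon/r_0\qquad\mbox{for }r_0\le|k-c|\le2r_0 .
\end{equation}
The hypothesis on $\delta$ gives $r_0\ge C_1q^{3/2}\epsilon/10$.

\medskip
{\em Step 2: Cauchy's theorem.}
For $r\in[r_0,2r_0]$, lift the half-disc $\{|k-c|\le r,\ \im k\le0\}$ to $S'$ by setting $w_j=i\sqrt{k-t_j}$ for all $j\in\mathcal J$. Here the square root is the principal branch, extended by continuity to the real axis from below. This is the sheet reached by crossing the real axis at $c+r$. The lift lies within distance $3r<\delta$ of $c$. Its semicircle $\gamma_r$, oriented from $c-r$ to $c+r$, comes from the fourth quadrant of the annulus in Step 1.

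On the diameter, $w_j$ is a positive multiple of $i$ if $k>t_j$, and is real if $k<t_j$. So $\im\langle Av,v\rangle\le0$ there for all $v\in\mathcal V$. By (\ref{red}), $\im g\ge0$ on the diameter. The singularities of $g$ at thresholds are $O(|k-t_j|^{-1/2})$, so Cauchy's theorem gives
\begin{equation}\label{pos}
\im\int_{\gamma_r}g\,dk=\int_{c-r}^{c+r}\im g\,dk\ge0 .
\end{equation}

The average of $\int_{\gamma_r}|dk|/|E_j-k|$ over $r\in[r_0,2r_0]$ is bounded by an absolute constant. We may therefore fix $r$, different from every $|E_j-c|$, such that
$$\sum_j|a_j|\int_{\gamma_r}\frac{|dk|}{|E_j-k|}\le C\sqrt q .$$
The imaginary part of $\int_{\gamma_r}dk/(E_j-k)$ is $-\pi$ if $|E_j-c|<r$, and $0$ otherwise. Also $|\langle u_j,u\rangle-\bar a_j|\le1/(C_1q^{3/2})$. So (\ref{gid}) and (\ref{gj}) give
$$\im\int_{\gamma_r}g\,dk\le-\pi|a_i|^2+C\sqrt q\Big(\frac1{C_1q^{3/2}}+\frac\epsilon{r_0}\Big)\le-\frac\pi q+\frac{C}{C_1q}.$$
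For large $C_1$ this contradicts (\ref{pos}). \done

\noindent{\it Proof of Corollary \ref{C1}:}
If $n=2$, then $Y$ is a finite union of intervals and circles. For large $E$, each contributes at most one distinct threshold to $(E-1,E+1)$, so the general hypothesis holds. The first assertion is Theorem \ref{T3} with $q=1$.

For the second, note that at most $E^n$ of the $E_j$ lie in $[E,E+1]$ when $E$ is large. Otherwise $\lfloor E^n\rfloor+1$ of the $u_j$ would span a space of that dimension on which $\|\nabla u\|^2\le CE\|u\|^2$, contrary to Weyl's law on $X_0$. So the $E_j$ split into blocks of diameter at most $2$, where a block near $E$ has $O(E^n)$ elements and is at distance at least $E^{-n}/C$ from the others. Apply Theorem \ref{T3} to each block, with $\delta=O(E^{-\infty})$. For large $E$, different blocks receive different resonances. \done

\noindent{\it Proof of Theorem \ref{T4}:}
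Take $c=E$, $s=4\Lambda\sqrt E$ and $\sigma=2s$. Constants now depend on $\Lambda$. After $k-E$ is divided by $\sqrt E$, the thresholds in the disc are bounded in number and uniformly separated. In particular $S'$ has a bounded number of sheets.

The points within distance $s/2$ of $E$ are thus covered by a connected union of boundedly many overlapping coordinate discs of fixed sizes, all lying over $|k-E|<s$. The coordinate is $k$, or $\sqrt{k-t}$ near a threshold, and one of the discs contains $k_*$. By Proposition \ref{P1}, $\varphi\le CN\ell$ on all of them. Passing from disc to disc as in (\ref{sub}) gives $\int|\varphi|\le CN$ on each. Jensen's formula then bounds the number of zeros of $f$ by $CN$, and Lemma \ref{L2} gives the first assertion.

The same bound holds at $E-i0$, by complex conjugation. The physical sheet contains only finitely many poles. The other resonances in the second assertion lie within distance $Cl$ of $l^2\pm i0$ for some integer $1\le l\le C\sqrt r$. Summing $Cl^{n-1}$ over these $l$ completes the proof. \done

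\section{Example of sharpness}

We prove Theorem \ref{T2}. The construction starts from a $D\times D$ matrix coupled to one channel, all of whose resonances sit at a single point.

The function $\tau^{-1}\tan(2D\arctan\tau)$ is rational in $\tau^2$ and vanishes at infinity. It has simple poles, with negative residues, at
$$\tau^2=\kappa_i=\tan^2\frac{(2i-1)\pi}{4D},\qquad i=1,\dots,D.$$
It therefore equals $\langle(G-\tau^2)^{-1}v,v\rangle$, where $G=\operatorname{diag}(\kappa_i)$ and $v\in\mathbb R^D$. The polynomial $\det(G-\tau^2)$ is a constant multiple of $(1+\tau^2)^D\cos(2D\arctan\tau)$. Putting $\omega=i\tau$ and comparing leading coefficients, we find
\begin{equation}\label{model}
\det(G+\omega^2-\omega vv^*)=(1-\omega)^{2D}.
\end{equation}

Let $X$ be the disjoint union of the unit sphere $\mathbb S^n$ and $[-2,\infty)\times Y$, with the Dirichlet condition at $x=-2$. If $n=2$, let $Y$ be a circle of length $4\pi$. If $n\ge3$, multiply this circle by a connected closed manifold of dimension $n-2$, scaled so that none of its positive eigenvalues lies in $\frac14\mathbb Z$. Then
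$$T_l=\Big(l+\frac{n-1}2\Big)^2$$
is a threshold of multiplicity two. Put the constant potential $(n-1)^2/4$ on the sphere. The spherical harmonics of degree $l$ then form an eigenspace $\mathcal Y_l$ with eigenvalue $T_l$. Its dimension $D$ is comparable to $T_l^{(n-1)/2}$.

Write $y=x+2$, and fix a real $\psi\in C_0^\infty(0,1)$ with $\int y\psi(y)\,dy=1$. The Dirichlet resolvent of the half-line has the kernel
$$\frac{e^{w(y+y')}-e^{w|y-y'|}}{2w}=\min(y,y')+wyy'+O(w^2),$$
which is entire in $w$. Let $\gamma(w)$ be its quadratic form at $\psi$. Then $\gamma(w)=\gamma(0)+w+O(w^2)$, and $\gamma$ is bounded on $\{\re w\le1\}$.

For $l\ge1$, identify $\mathcal Y_l$ with $\mathbb C^D$. Put $\Psi=\psi\phi$, where $\phi$ is a normalised eigenfunction of $\Delta_Y$ with eigenvalue $T_l$, and define
$$Q_l=\delta_lG+\delta_l^{1/2}\gamma(0)vv^*+\delta_l^{1/4}(v\Psi^*+\Psi v^*).$$
Let $Q$ be the potential on the sphere plus $\sum_lQ_l$. We take $\delta_l<1$ so small that the sum converges to an operator with smooth kernel, and that no other threshold is within $\delta_l$ of $T_l$.

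The operator $P$ is a direct sum. Its summands are free half-lines, which have no resonances, the eigenspace $\mathcal Y_0$, and one block for each $l\ge1$. By the Schur complement formula, the poles of the $l$-th block occur only where
$$Z_l=w^2+\delta_lG-\delta_l^{1/2}(\gamma(w)-\gamma(0))vv^*,\qquad w^2=T_l-k,$$
is not invertible. With $w=\delta_l^{1/2}\omega$ and $l$ fixed,
$$Z_l/\delta_l\to G+\omega^2-\omega vv^*\qquad\mbox{as }\delta_l\to0,$$
uniformly for $|\omega|^2\le1/2$. By (\ref{model}), if $\delta_l$ is small then this block has no pole within distance $\delta_l/2$ of $T_l$.

Within distance $1/2$ of any $T_{l'}$ with $l'\ne l$, we have $|w|\ge1$ and $\re w\le1$. So $Z_l$ is invertible there too, if $\delta_l$ is small. Thus $P$ has no resonance within distance $\delta_l/2$ of $T_l$, for any $l\ge1$.

Finally, write $\theta=\delta_l\tau^2$ with $0\le\tau\le1$. There is an $i$ such that $\sqrt{\kappa_i}$ and $\sqrt{\kappa_{i+1}}$ are both within $C/D$ of $\tau$. In the span of the corresponding two eigenvectors of $G$, choose a unit vector $u$ with $v^*u=0$. Then
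$$\|(P-T_l-\theta)u\|=\delta_l\|(G-\tau^2)u\|\le C\delta_l\Big(\frac\tau D+\frac1{D^2}\Big).$$
Since $D$ is comparable to $N$, this proves Theorem \ref{T2}. \done

\end{document}
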